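\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\rn{\mathbb{R}^N}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\eps{\varepsilon}
\def\cE{\mathcal{E}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\tr{\operatorname{tr}}

\title{Radial symmetry and energy thresholds for sign-changing solutions to the scalar field equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the equation
$$-\Delta u+u=|u|^{2p-2}u,\qquad u\in H^1(\rn),$$
with $N\ge3$ and $1<p<\frac N{N-2}$, and write $\mathfrak c$ for its ground state energy.

We prove that there is an absolute constant $\delta>0$ such that, in every dimension and for every exponent, all solutions of energy at most $(2+\delta)\mathfrak c$ are radial.

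On a fixed proportion of the subcritical range we deduce that the least energy sign-changing solution exists, is unique up to sign and translations, and is the radial solution with one node. Its energy tends to $2\mathfrak c$ at the critical exponent, uniformly in the dimension.

We also show that, near the critical exponent, there are nonradial solutions with energy arbitrarily close to $3\mathfrak c$.
\end{abstract}

\section{Introduction}

This paper concerns the scalar field equation
\begin{equation}\label{eq}
-\Delta u+u=|u|^{2p-2}u,\qquad u\in H^1(\rn),
\end{equation}
where $N\ge3$ and $1<p<p^*:=\frac N{N-2}$.

Its solutions are the profiles of standing waves for the focusing Schr\"odinger and Klein--Gordon equations, and they serve as building blocks for weakly coupled systems. The energy of a solution is $\frac{p-1}{2p}\|u\|^2$, where $\|\cdot\|$ is the norm of $H^1(\rn)$. We call $u$ \emph{radial} if it is radially symmetric about some point, and \emph{nonradial} otherwise.

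The first energy level is well understood. Up to sign and translations, there is only one nontrivial solution that does not change sign, the positive radial ground state $\omega$ \cite{GNN,K}. Our subject is the next level.

Every sign-changing solution satisfies $\|u\|^2>2\|\omega\|^2$, and Weth \cite{We} proved that there is a gap above this value for each fixed $N$ and $p$. There is a radial solution $\omega_1$ with exactly one node \cite{BW1}, and Tang \cite{T} showed that it is unique up to sign. There are also many nonradial solutions; see \cite{BW2,LU,MPW} and, for recent developments, \cite{TW}. Improving on \cite{CSr}, Clapp and Soares \cite{CS} found a nonradial solution with $\|u\|^2<10\|\omega\|^2$ for all $N\ge4$ and all $p$. They derived energy bounds for systems with mixed couplings, which were extended in \cite{ACS}.

These results leave open whether the constant $2$ is optimal for nonradial solutions, and whether a sign-changing solution of least energy is radial. Neither moving planes nor symmetrization applies: the solutions change sign, and the infimum of the energy on the nodal Nehari set is not attained. We are not aware of any $N\ge3$ and $p$ for which the least energy sign-changing solution had been identified.

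Our main result carries the symmetry theorem of Gidas, Ni and Nirenberg beyond the doubling threshold, by an amount that depends neither on $N$ nor on $p$.

\begin{theorem}\label{thm1}
There is an absolute constant $\delta\in(0,1)$ such that, for every $N\ge3$ and every $p\in(1,p^*)$, each solution to \eqref{eq} with
$$\|u\|^2\le(2+\delta)\|\omega\|^2$$
is radial.
\end{theorem}

This energy range does contain sign-changing solutions, on a set of exponents whose relative size in $(1,p^*)$ does not shrink with the dimension.

\begin{theorem}\label{thm2}
For each $\eps\in(0,\delta]$ there is $\eta\in(0,1)$, depending only on $\eps$, such that the following statements hold whenever $N\ge3$ and $\frac N{N-2+2\eta}<p<p^*$:
\begin{itemize}
\item[$(a)$] $\|\omega_1\|^2<(2+\eps)\|\omega\|^2$.
\item[$(b)$] The nontrivial solutions with $\|u\|^2\le(2+\delta)\|\omega\|^2$ are exactly the translates of $\pm\omega$ and $\pm\omega_1$. In particular, the least energy of a sign-changing solution is attained, and only by the translates of $\pm\omega_1$.
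\end{itemize}
\end{theorem}

Thus $2$ is the best constant for sign-changing solutions in every dimension, but it is not the best constant for nonradial ones. The latter is at most $3$.

\begin{theorem}\label{thm3}
Let $N\ge3$ and $\eps>0$. If $p$ is close enough to $p^*$, then \eqref{eq} has a nonradial sign-changing solution $\widehat\omega$, invariant under $O(1)\times O(N-1)$, such that
$$3\|\omega\|^2<\|\widehat\omega\|^2<(3+\eps)\|\omega\|^2.$$
\end{theorem}

For these exponents, the constant $10$ in \cite[Corollary 1.2]{CS} may therefore be replaced by $3+\eps$, and $N=3$ is allowed. Multiplying $\widehat\omega$ by the constant vector of \cite[Corollary 4.2]{CS} gives the same improvement for the cooperative system in \cite[Theorem 1.1$(c)$]{CS}.

The proof of Theorem \ref{thm1} exploits the solutions of the linearized equation that are generated by rotations. In high dimensions we use them as a single vector-valued function, for which random test functions yield an improved Sobolev inequality. This forces invariance under a large orthogonal group. If the solution is still nonradial, the linearized problem has a double eigenvalue in a half-space, and an inequality for planar random vectors turns this into an energy bound. In bounded dimensions, the same double eigenvalue produces three nonpositive directions where two bubbles allow only two.

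Several ingredients have precedents. Derivatives of a solution were used as eigenfunctions in half-domains in \cite{AP}. Obtaining a reflection symmetry from the nondegeneracy of a limit profile is a known device; see \cite{LT,RV}. The linear normalization in Proposition \ref{prop:partial} is modeled on Forster's isotropic position \cite{F}, and our test functions are suggested by the Gaussian logarithmic Sobolev inequality. For fixed $N$, statement $(a)$ of Theorem \ref{thm2} is implicit in the analysis of radial solutions by Ao, Wei and Yao \cite{AWY}. Low energy nodal solutions of Lane--Emden problems in bounded domains are studied in \cite{BEP,CLZ}, and solutions in a ball with three aligned bubbles are described in \cite{BDP}.

We do not determine the best value of $\delta$. For large $N$ our proof gives $\delta=\frac1{30}$, while in the remaining dimensions it relies on compactness. Theorem \ref{thm3} shows that no $\delta>1$ is admissible, and we conjecture that $\delta=1$ is.

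Section \ref{sec:lin} contains the notation and the facts we need about the linearized equation. High dimensions are treated in Section \ref{sec:high}, and the proof of Theorem \ref{thm1} is completed in Section \ref{sec:fixed}. Theorems \ref{thm2} and \ref{thm3} are proved in Sections \ref{sec:least} and \ref{sec:three}.

\section{The linearized equation}\label{sec:lin}

We write $|\cdot|_q$ for the norm of $L^q(\rn)$, $v^\pm:=\max\{\pm v,0\}$, and
$$\tau:=\frac{p-1}p,\qquad\theta:=\frac{N\tau}2\in(0,1),\qquad S:=\inf_{v\ne0}\frac{\|v\|^2}{|v|_{2p}^2},\qquad E(v):=\Big(\frac{\|v\|^2}{S|v|_{2p}^2}\Big)^{1/\tau}\ge1.$$
Then $\|\omega\|^2=S^{1/\tau}$, and $E(v)=\|v\|^2/\|\omega\|^2$ whenever $\|v\|^2=|v|_{2p}^{2p}$. In particular, a solution with $k$ nodal domains has $E(u)\ge k$. Since $2p-1=\frac{1+\tau}{1-\tau}$ and $\tau<\frac2N$,
\begin{equation}\label{e2}
(2p-1)^{1/\tau}\to e^2\quad\text{as }N\to\infty,\text{ uniformly in }p.
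\end{equation}

Let $u$ be a nontrivial solution. It is of class $C^3$, it decays exponentially together with its first two derivatives, and Pohozaev's identity reads $|\nabla u|_2^2=\theta\|u\|^2$. The functions $\partial_iu$ and $x_i\partial_ju-x_j\partial_iu$ solve
\begin{equation}\label{lin}
-\Delta w+w=Vw,\qquad w\in H^1(\rn),\qquad V:=(2p-1)|u|^{2p-2}.
\end{equation}

\begin{lemma}\label{lem:kernel}
Write $x=(y,z)\in\R^d\times\R^n$, with $n\ge2$, and set $r:=|z|$. If $u=u(y,r)$ is a nonradial solution, the following statements hold:
\begin{itemize}
\item[$(i)$] There is a three-dimensional space of functions $w\in H^1(\rn)$, odd in $z_1$, on which $\|w\|^2\le\int Vw^2$.
\item[$(ii)$] There is a two-dimensional space $\mathcal K$ of functions of $(y,r)$ such that each $\phi\in\mathcal K\smallsetminus\{0\}$ is nonzero a.e., changes sign, and satisfies
$$\|\phi^+\|^2+(n-1)\int\frac{(\phi^+)^2}{r^2}=\int V(\phi^+)^2.$$
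\end{itemize}
\end{lemma}

\begin{proof}
If $\phi$ is $u_r$ or one of the functions $y_iu_r-ru_{y_i}$, then $\phi z_j/r$ solves \eqref{lin} for every $j$. Clearly $u_r\not\equiv0$. If $y_iu_r-ru_{y_i}=b_iu_r$ with constants $b_i$ for all $i$, then $\nabla u=r^{-1}u_r\,(y-b,z)$ and $u$ is radial. So the span of these functions contains a two-dimensional space $\mathcal K$.

The problem $-\Delta w+w=\lambda Vw$ in $H^1_0(\{z_1>0\})$ has discrete spectrum, and its first eigenvalue is simple, with a positive eigenfunction. As $\lambda=1$ is a multiple eigenvalue, the third eigenvalue is at most $1$. Odd extension gives $(i)$. Orthogonality to the first eigenfunction shows that every $\phi\in\mathcal K\smallsetminus\{0\}$ changes sign, and $\phi\ne0$ a.e. by unique continuation.

Finally, $w_j:=\phi z_j/r$ vanishes on $\{z_j=0\}$. The function $\phi^+z_j/r$ equals $w_j^+$ on $\{z_j>0\}$ and $-w_j^-$ on $\{z_j<0\}$, so it lies in $H^1(\rn)$. We test the equation for $w_j$ with it and add over $j$ to get the identity in $(ii)$.
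\end{proof}

\section{Symmetry in high dimensions}\label{sec:high}

We denote probability and expectation by $\PP$ and $\EE$. If $f\ge0$ and $\EE f=1$, Jensen's inequality for the measure $f\,d\PP$ gives
\begin{equation}\label{jensen}
(\EE f^p)^{1/p}\ge\exp\big(\tau\,\EE[f\log f]\big).
\end{equation}
A bivector is \emph{decomposable} if it has the form $a\wedge b$. If it is nonzero, its \emph{plane} is the span of $a$ and $b$.

\begin{lemma}\label{lem:sobolev}
There is an integer $m$, independent of $N$ and $p$, with the following property. Let $\Psi\not\equiv0$ be a $C^1$ map in $H^1(\rn,\Lambda^2\R^{2m})$ with decomposable values. Let $P(x)$ be the orthogonal projection onto the plane of $\Psi(x)$, and let $\mu$ be the probability measure proportional to $|\Psi|^{2p}dx$. If $\overline P:=\int P\,d\mu$ has operator norm at most $2/m$, then
$$\|\Psi\|^2\ge e^{3.2\,\tau}S\,|\Psi|_{2p}^2.$$
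\end{lemma}

\begin{proof}
Give $\R^2$ the standard Gaussian measure. The function $F_0(t):=10^{-1/2}e^{9|t|^2/40}$ satisfies $\EE F_0^2=1$, $\frac12\EE|\nabla F_0|^2=\frac{81}{40}$ and $\EE[F_0^2\log F_0^2]=9-\log10>3.3\cdot\frac{81}{40}$. Cutting it off and normalizing, we obtain a radial function $0\le F\in C_c^\infty(\R^2)$ with
$$\EE F^2=1,\qquad s:=\tfrac12\EE|\nabla F|^2\ge1,\qquad\EE[F^2\log F^2]\ge3.3\,s.$$
Fix $m$ so that $2|F|_\infty^{12}/\sqrt m\le0.1$.

Set $\rho:=|\Psi|$. Where $\rho>0$, write $\Psi/\rho=a\wedge b$ with $a,b$ orthonormal. For a standard Gaussian vector $\xi$ in $\R^{2m}$, define $f_\xi:=F(a\cdot\xi,b\cdot\xi)$. As $F$ is radial, $f_\xi$ does not depend on the choice of the frame. Put $v_\xi:=\rho f_\xi$, extended by zero. Then $|v_\xi|\le C\rho$ and $|\nabla v_\xi|\le C_\xi|\nabla\Psi|$, so $v_\xi\in H^1(\rn)$.

Given a point and an index $i$, we may choose the frame so that $\partial_ia$ and $\partial_ib$ are orthogonal to the plane at that point. There, $|\partial_i(a\wedge b)|^2=|\partial_ia|^2+|\partial_ib|^2$, and $(\partial_ia\cdot\xi,\partial_ib\cdot\xi)$ is independent of $(a\cdot\xi,b\cdot\xi)$. Hence $\EE|\partial_if_\xi|^2=s|\partial_i(\Psi/\rho)|^2$. Also, $\EE f_\xi^2=1$ and $\EE[f_\xi\nabla f_\xi]=0$. Therefore
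$$\|\Psi\|^2=A+B,\qquad\EE\|v_\xi\|^2=A+sB,\qquad\text{where }A:=\|\rho\|^2,\quad B:=\int\rho^2|\nabla(\Psi/\rho)|^2.$$

Next, $|v_\xi|_{2p}^2=|\rho|_{2p}^2M^{1/p}$ with $M:=\int f_\xi^{2p}d\mu$, and $\EE M=\EE F^{2p}\ge1$. The correlation between a function of $P(x)\xi$ and a function of $P(x')\xi$ is at most the operator norm of $P(x)P(x')$; this is Gebelein's inequality \cite[Chapter 10]{J}. That norm is at most $(\tr P(x)P(x'))^{1/2}$. Since $p<3$, $|F|_\infty\ge1$ and $\tr\overline P=2$, we get
$$\operatorname{Var}M\le|F|_\infty^{12}\,(\tr\overline P^2)^{1/2}\le2|F|_\infty^{12}/\sqrt m\le0.1.$$
H\"older's inequality and \eqref{jensen} now give
$$\EE M^{1/p}\ge(\EE M)^{1/p}\Big(\frac{\EE M^2}{(\EE M)^2}\Big)^{-\tau}\ge e^{(3.3s-0.1)\tau}\ge e^{3.2s\tau}.$$
Applying the definition of $S$ to $v_\xi$ and to $\rho$, we find $A+sB\ge e^{3.2s\tau}S|\rho|_{2p}^2$ and $A\ge S|\rho|_{2p}^2$. The claim follows because $A+B\ge A^{1-1/s}(A+sB)^{1/s}$.
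\end{proof}

\begin{proposition}\label{prop:partial}
If $N$ is large enough then, for every $p$, each nontrivial solution with $E(u)\le3$ has the form $u(y,|z|)$, $(y,z)\in\R^{2m}\times\R^{N-2m}$, after a rotation.
\end{proposition}

\begin{proof}
Let $\Omega(x):=x\wedge\nabla u(x)$. Suppose that $\Omega(x_1)\wedge\dots\wedge\Omega(x_m)\ne0$ for some points $x_1,\dots,x_m$. Identify the span of the corresponding planes with $\R^{2m}$, and let $\Pi$ be the orthogonal projection onto it. For $T\in SL(2m,\R)$ set
$$\Psi_T(x):=T\Pi x\wedge T\Pi\nabla u(x),\qquad D(T):=\int|\Psi_T|^{2p}.$$
By Hadamard's inequality,
$$D(T)^m\ge\int_{(\rn)^m}|\Psi_T(x_1')\wedge\dots\wedge\Psi_T(x_m')|^{2p}\,dx_1'\cdots dx_m'.$$
The right-hand side is positive and does not depend on $T$. So $\log D(T)+\frac1m\log|T|$, where $|T|$ is the Hilbert--Schmidt norm, attains its minimum at some $T$.

Let $\overline P$ correspond to $\Psi_T$. Given a unit vector $e$, the matrix $A:=\frac1{2m}I-e\otimes e$ has trace zero and operator norm at most $1$. Differentiating along $e^{tA}T$ at $t=0$ gives $2p\tr(A\overline P)\ge-\frac1m$, and so $e\cdot\overline Pe\le\frac2m$. Thus Lemma \ref{lem:sobolev} applies to $\Psi_T$. Its components solve \eqref{lin}, so H\"older's inequality yields
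$$e^{3.2\tau}S|\Psi_T|_{2p}^2\le\|\Psi_T\|^2=\int V|\Psi_T|^2\le(2p-1)E(u)^\tau S|\Psi_T|_{2p}^2.$$
As $e^{3.2}>3e^2$, this contradicts \eqref{e2} for large $N$.

Consequently, a longest family of points with $\Omega(x_1)\wedge\dots\wedge\Omega(x_j)\ne0$ has $0\le j<m$. Let $Y$ be the span of its planes. By maximality, the component of $\Omega(x)$ in $\Lambda^2Y^\perp$ vanishes for every $x$. This says that $u$ is invariant under the rotations of $Y^\perp$, and $\dim Y<2m$.
\end{proof}

\begin{lemma}\label{lem:hardy}
There are numbers $\kappa_n$, depending only on $n$ and converging to $2$, such that every $w=w(y,r)$ in $H^1(\R^d\times\R^n)$ satisfies
$$\|w\|^2+(n-1)\int\frac{w^2}{r^2}\ge e^{\kappa_n\tau}S|w|_{2p}^2.$$
\end{lemma}

\begin{proof}
Let $g:=c\exp(\sqrt{n-1}\,z_1/r)$, with $c$ chosen so that $\EE g^2=1$ for the uniform measure on $\mathbb S^{n-1}$. Since $\nabla g\cdot\nabla w=0$ and $|\nabla g|^2\le(n-1)g^2/r^2$, the left-hand side is at least $\|gw\|^2\ge S(\EE g^{2p})^{1/p}|w|_{2p}^2$. By \eqref{jensen} we may take $\kappa_n:=\EE[g^2\log g^2]$. As $n\to\infty$, the law of $\sqrt{n-1}\,z_1/r$ converges, with all exponential moments, to that of a standard Gaussian variable $t$. Hence $\kappa_n\to\EE[(2t-2)e^{2t-2}]=2$.
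\end{proof}

\begin{lemma}\label{lem:planar}
Let $Z$ be a square integrable random vector in $\R^2$ whose law gives no mass to lines through the origin. If
$$0<\EE(\ell(Z)^+)^2\le\Lambda\,(\EE\,\ell(Z)^+)^2$$
for every linear form $\ell\ne0$, then $\Lambda\ge\frac{57}{28}$.
\end{lemma}

\begin{proof}
Set $\sigma:=1/\Lambda$ and write $\ell$ for $\ell(Z)$. By the Cauchy--Schwarz inequality, applied to $\pm\ell$, we have $\sigma\le\PP(\ell>0)\le1-\sigma$. Call $\ell$ normalized if $\EE(\ell^+)^2=\EE\ell^+$. This common value is then at least $\sigma$, so
\begin{equation}\label{defect}
\EE[(1-\ell)^2\,1_{\{\ell>0\}}]=\PP(\ell>0)-\EE\ell^+\le1-2\sigma.
\end{equation}

Choose three lines through the origin that cut the plane into consecutive sectors $C_j$, $j\in\mathbb Z/6$, with $\PP(C_j\cup C_{j+3})=\frac13$. After a linear change of variables, the sectors have equal angles. Let $\ell_j$ be the normalized form that is positive on the half-plane $C_{j-1}\cup C_j\cup C_{j+1}$. Then
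$$2\sigma\le\PP(\ell_{j-1}>0)+\PP(\ell_{j+1}>0)=2\PP(C_j)+\tfrac23.$$
Let $h_j>0$ be such that $h_j\ell_j$ has norm one. Then $h_j\ell_j=h_{j-1}\ell_{j-1}+h_{j+1}\ell_{j+1}$. If $h_j$ is the smallest of the six numbers, it follows that
$$h_{j-1}(1-\ell_{j-1})+h_{j+1}(1-\ell_{j+1})-h_j(1-\ell_j)=h_{j-1}+h_{j+1}-h_j\ge\max\{h_{j-1},h_j,h_{j+1}\}.$$
Hence $\sum_{i=j-1}^{j+1}(1-\ell_i)^2\ge\frac13$ everywhere. These three forms are positive on $C_j$. Integrating over $C_j$ and using \eqref{defect}, we obtain $\frac13(\sigma-\frac13)\le3(1-2\sigma)$, that is, $\sigma\le\frac{28}{57}$.
\end{proof}

\begin{proposition}\label{prop:high}
There is $N_0$ such that $E(u)>2+\frac1{30}$ for all $N\ge N_0$, all $p$ and all nonradial solutions $u$.
\end{proposition}

\begin{proof}
We may assume that $E(u)\le3$. By Proposition \ref{prop:partial}, Lemma \ref{lem:kernel} applies with $n=N-2m$. Give $\rn$ the probability measure $\|u\|^{-2}|u|^{2p}dx$. For $\phi\in\mathcal K\smallsetminus\{0\}$ let $X:=\phi^+/|u|$. Lemmas \ref{lem:kernel} and \ref{lem:hardy} give $\EE X^2>0$ and
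$$e^{\kappa_n\tau}S\,\|u\|^{2/p}(\EE X^{2p})^{1/p}\le\int V(\phi^+)^2=(2p-1)\|u\|^2\,\EE X^2.$$
Equivalently, $\EE X^{2p}\le\Lambda^{p-1}(\EE X^2)^p$ with $\Lambda:=(2p-1)^{1/\tau}e^{-\kappa_n}E(u)$. Combined with H\"older's inequality $(\EE X^2)^{2p-1}\le(\EE X)^{2p-2}\,\EE X^{2p}$, this yields $\EE X^2\le\Lambda(\EE X)^2$.

So Lemma \ref{lem:planar} applies to $Z:=(\phi_1,\phi_2)/|u|$, where $\phi_1,\phi_2$ is a basis of $\mathcal K$, and $\Lambda\ge2+\frac1{28}$. By \eqref{e2}, $\Lambda/E(u)\to1$ as $N\to\infty$, uniformly in $p$.
\end{proof}

\section{The profile of solutions near the doubling level}\label{sec:fixed}

In this section $N\ge3$ is fixed, and $u_k$ denotes a sign-changing solution to \eqref{eq} with exponent $p_k$. We pass to subsequences without further notice. The first result is a version of Weth's gap theorem that is uniform down to $p=1$.

\begin{proposition}\label{prop:sub}
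If $E(u_k)\to2$, then $p_k\to p^*$.
\end{proposition}

\begin{proof}
Suppose that $p_k\to q\in[1,p^*)$. Define
$$g_p(s):=\frac{|s|^{2p-2}-1}{p-1}\,s,\quad U_p(x):=\omega\Big(\frac x{\sqrt{p-1}}\Big)\quad\text{if }p>1,\qquad g_1(s):=s\log s^2,\quad U_1(x):=e^{(N-|x|^2)/2},$$
and $m_p:=\int U_p^{2p}$. Then $-\Delta U_p=g_p(U_p)$, and the following facts hold for $p\in[1,p^*)$:
\begin{itemize}
\item[$(F_1)$] If $0\le v\in H^1(\rn)$, $v\ne0$ and $\int|\nabla v|^2\le\int g_p(v)v$, then $\int v^{2p}\ge m_p$. Equality holds only for translates of $U_p$.
\item[$(F_2)$] Every bounded solution to $-\Delta w=g_p'(U_p)w$ has the form $a\cdot\nabla U_p$. So it is zero if $\nabla w(0)=0$.
\end{itemize}
For $p>1$ they express the minimality, uniqueness and nondegeneracy of $\omega$ \cite{K}; note that bounded solutions in $(F_2)$ decay exponentially. For $p=1$, $(F_1)$ follows from the logarithmic Sobolev inequality $\int v^2\log v^2\le|\nabla v|_2^2+|v|_2^2\log(|v|_2^2/m_1)$ and its equality cases \cite{C}. In this case $(F_2)$ describes the second eigenspace of $-\Delta+|x|^2$. Applying $(F_1)$ with $p=p_k$ to $(1+\eps)U_q$, we see that $\limsup m_{p_k}\le m_q$.
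\smallskip

\textsc{Step 1.} \emph{The profile.} The function $v_k:=u_k(\cdot/\sqrt{p_k-1})$ solves $-\Delta v_k=g_{p_k}(v_k)$, and
$$\limsup_{k\to\infty}\int|v_k|^{2p_k}\le2m_q,\qquad\int v_k^2\le\int|v_k|^{2p_k},\qquad\int|\nabla v_k|^2=\frac N{2p_k}\int|v_k|^{2p_k}.$$
The functions $g_{p_k}$ have uniformly subcritical growth, so $(v_k)$ is bounded in $C^{1,\alpha}(\rn)$. Any $C^1_{\rm loc}$-limit $v$ of translates of $v_k$ is an $H^1$-solution to $-\Delta v=g_q(v)$, and $(F_1)$ applies to each nonzero part $v^\pm$. Thus $\int|v|^{2q}\ge m_q$ if $v\ne0$, and $\int|v|^{2q}>2m_q$ if $v$ changes sign.

Let $\xi_k^+$ be a maximum point and $\xi_k^-$ a minimum point of $v_k$. The equation gives $\pm v_k(\xi_k^\pm)\ge1$. By Fatou's lemma and $(F_1)$, it follows that $|\xi_k^+-\xi_k^-|\to\infty$, that $v_k(\cdot+\xi_k^\pm)\to\pm U_q$ in $C^1_{\rm loc}$, and that there is no third nontrivial limit. So $|v_k|<1/e$ outside two balls of fixed radius centered at $\xi_k^\pm$.
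\smallskip

\textsc{Step 2.} \emph{The contradiction.} Let $\sigma_k$ be the reflection that interchanges $\xi_k^+$ and $\xi_k^-$, and set $w_k:=v_k+v_k\circ\sigma_k$. Then $\nabla w_k(\xi_k^+)=0$ and $-\Delta w_k=c_kw_k$, where $c_k$ is the mean of $g_{p_k}'$ between $-v_k\circ\sigma_k$ and $v_k$.

Suppose that $w_k\not\equiv0$. At a maximum point of $|w_k|$ we have $c_k\ge0$. Since $g_p'<0$ on $(-1/e,1/e)$ and $w_k$ is $\sigma_k$-invariant, some maximum point stays at bounded distance from $\xi_k^+$. Therefore $w_k(\cdot+\xi_k^+)/|w_k|_\infty$ converges in $C^1_{\rm loc}$ to a nonzero bounded solution of $-\Delta w=g_q'(U_q)w$ with $\nabla w(0)=0$. This contradicts $(F_2)$.

Hence $u_k$ is odd with respect to a hyperplane for large $k$. But \eqref{eq} has no nontrivial solution in $H_0^1$ of a half-space \cite{EL}.
\end{proof}

Let $2^*:=2p^*$ and let $S_*$ be the best Sobolev constant. Write $\langle\cdot,\cdot\rangle$ for the inner product of $D^{1,2}(\rn)$, and fix a positive solution $U$ to $-\Delta U=U^{2^*-1}$, radial about the origin. If $\psi\ne0$ is Lipschitz with compact support and $\lambda:=p^*-p$, then
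\begin{equation}\label{scaling}
\frac{\|\psi(\cdot/\lambda)\|^2}{|\psi(\cdot/\lambda)|_{2p}^2}=\lambda^{N-2-N/p}\,\frac{|\nabla\psi|_2^2+\lambda^2|\psi|_2^2}{|\psi|_{2p}^2}\longrightarrow\frac{|\nabla\psi|_2^2}{|\psi|_{2^*}^2}\qquad\text{as }p\to p^*.
\end{equation}
Together with the inequality $|v|_{2p}\le|v|_2^{1-\theta}|v|_{2^*}^\theta$, this shows that $S\to S_*$.

\begin{proposition}\label{prop:crit}
If $E(u_k)\to2$ and $p_k\to p^*$, then $u_k$ is radial for large $k$.
\end{proposition}

\begin{proof}
\textsc{Step 1.} \emph{The choice of the centers.} As $E(u_k^\pm)\to1$, we have $\|u_k^\pm\|^2=|u_k^\pm|_{2p_k}^{2p_k}\to S_*^{N/2}$. The interpolation inequality above gives $\liminf|u_k^\pm|_{2^*}^2\ge S_*^{N/2-1}$. So $|\nabla u_k^\pm|_2^2\to S_*^{N/2}$, and both sequences are minimizing for $S_*$. By \cite{L}, there are isometries $T_k^\pm v:=(\lambda_k^\pm)^{(N-2)/2}v(\lambda_k^\pm\cdot+\xi_k^\pm)$ such that $T_k^\pm u_k^\pm\to U$ in $D^{1,2}(\rn)$.

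Set $U_k^\pm:=(T_k^\pm)^{-1}U$. Since $u_k^+u_k^-=0$, we have $\min\{U_k^+,U_k^-\}\to0$ in $L^{2^*}$. Thus $T_k^+(T_k^-)^{-1}$ leaves every compact subset of the group of translations and dilations, so it tends weakly to zero, as does its inverse. In particular, $T_k^\pm u_k\rightharpoonup\pm U$.

The functions $y\mapsto\pm\langle T_k^\pm u_k,U(\cdot-y)\rangle$ converge locally uniformly to a function with a strict maximum at $0$, so they have critical points tending to $0$. Moving $\xi_k^\pm$ accordingly, we may assume that
\begin{equation}\label{orth}
\langle T_k^\pm u_k,\partial_eU\rangle=0\qquad\text{for all }e\in\rn.
\end{equation}

\textsc{Step 2.} \emph{A coercivity estimate.} We claim that the following holds for large $k$. Let $\sigma$ be the reflection in any hyperplane containing $\xi_k^+$ and $\xi_k^-$, with unit normal $e$, and let $M:=\max\{|u_k|,|u_k\circ\sigma|\}$. If $w\in H^1(\rn)\smallsetminus\{0\}$ is $\sigma$-odd and $\langle T_k^\pm w,\partial_eU\rangle=0$ for both signs, then
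\begin{equation}\label{coercive}
\|w\|^2>(2p_k-1)\int M^{2p_k-2}w^2.
\end{equation}

By Young's inequality, $(2p_k-1)t^{2p_k-2}\le1+(2^*-1)t^{2^*-2}$ for all $t\ge0$ if $k$ is large. So, if the claim fails, there are $\sigma_k$, $e_k\to e$, $M_k$ and $w_k$ as above with
$$1=|\nabla w_k|_2^2\le(2^*-1)\int M_k^{2^*-2}w_k^2.$$
Let $T_k^\pm w_k\rightharpoonup w_\pm$. By Step 1, $|\nabla w_+|_2^2+|\nabla w_-|_2^2\le1$. Since the $U_k^\pm$ are $\sigma_k$-invariant, $M_k-\max\{U_k^+,U_k^-\}\to0$ in $L^{2^*}$. Therefore
$$1\le(2^*-1)\int U^{2^*-2}(w_+^2+w_-^2).$$
The first two eigenvalues of $-\Delta w=\lambda U^{2^*-2}w$ are $1$ and $2^*-1$, with eigenspaces spanned by $U$ and by the $\partial_iU$ \cite{BE}. The functions $w_\pm$ are odd in the direction $e$ and orthogonal to $\partial_eU$, so they are orthogonal to both eigenspaces. Hence the right-hand side is less than $1$, a contradiction.
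\smallskip

\textsc{Step 3.} \emph{The symmetry.} For $\sigma$ as in Step 2, the function $w:=u_k-u_k\circ\sigma$ is odd, and it satisfies both orthogonality conditions by \eqref{orth}. Subtracting the equations gives $\|w\|^2\le(2p_k-1)\int M^{2p_k-2}w^2$, so $w=0$. Thus $u_k$ is axially symmetric about a line through $\xi_k^+$ and $\xi_k^-$.

If $u_k$ were nonradial, Lemma \ref{lem:kernel}$(i)$ would apply with $d=1$. The three-dimensional space given there contains a nonzero function that satisfies the two orthogonality conditions. This contradicts \eqref{coercive}, where now $M=|u_k|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Nonradial solutions change sign \cite{GNN}. So, if the statement were false, there would be nonradial solutions $u_k$, in dimensions $N_k$, with $E(u_k)\to2$. By Proposition \ref{prop:high}, $N_k$ is constant along a subsequence. Propositions \ref{prop:sub} and \ref{prop:crit} then give a contradiction.
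\end{proof}

\section{The least energy sign-changing solution}\label{sec:least}

Nehari's method produces a radial solution with one node by minimizing $E(v)+E(w)$ over pairs of nonzero radial functions supported on opposite sides of a sphere centered at the origin \cite{BW1}. By Tang's uniqueness theorem \cite[Theorem 1]{T}, this solution is $\pm\omega_1$. Hence $E(\omega_1)\le E(v)+E(w)$ for every such pair.

\begin{lemma}\label{lem:upper}
If $\theta\ge\frac12$ then, for every $K>0$,
$$E(\omega_1)\le e^{36\pi^2/K^2}\big(1+e^{4(1-\theta)\sinh^2K}\big).$$
\end{lemma}

\begin{proof}
Let $L:=K/\sqrt N$. For $j\in\mathbb Z$ set $\chi_j(x):=\cos(\frac\pi L\log|x|-\frac{j\pi}2)$ if $|\log|x|-\frac{jL}2|\le\frac L2$, and $\chi_j(x):=0$ otherwise. Then $\sum\chi_j^2=1$ and $\sum|\nabla\chi_j|^2=\pi^2L^{-2}|x|^{-2}$ a.e. Put $I_j:=\int\chi_j^2\omega^{2p}$, so that $\sum I_j=\|\omega\|^2$. Hardy's inequality and Pohozaev's identity give
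$$\sum_j\int\omega^2|\nabla\chi_j|^2\le\frac{4\pi^2N\theta}{K^2(N-2)^2}\|\omega\|^2\le\frac{18\pi^2\tau}{K^2}\sum_jI_j,\qquad\sum_j\int\chi_j^2\omega^2=(1-\theta)\sum_jI_j.$$
So there is an index $j$ for which both
$$\int\omega^2|\nabla\chi_j|^2\le\frac{36\pi^2\tau}{K^2}I_j\qquad\text{and}\qquad\int\chi_j^2\omega^2\le2(1-\theta)I_j.$$

Let $v:=\chi_j\omega$. The equation for $\omega$ gives $\|v\|^2=I_j+\int\omega^2|\nabla\chi_j|^2$, and H\"older's inequality gives $I_j\le S|v|_{2p}^2$. Hence $E(v)\le e^{36\pi^2/K^2}$ and $a:=|v|_2^2/\|v\|^2\le2(1-\theta)$.

Each of the two dilations $v_\pm:=v(e^{\pm L}\,\cdot)$ is separated from $v$ by a sphere. Since $\sinh^2L\le N^{-1}\sinh^2K$ and $N\tau\ge1$,
$$E(v_+)E(v_-)=E(v)^2\big(1+4a(1-a)\sinh^2L\big)^{1/\tau}\le E(v)^2e^{8(1-\theta)\sinh^2K}.$$
Pairing $v$ with the dilation that has the smaller value of $E$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
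The assumption on $p$ means that $\theta>1-\eta$. Taking first $K$ large and then $\eta$ small in Lemma \ref{lem:upper}, we obtain $(a)$. By Theorem \ref{thm1}, a nontrivial solution with $E(u)\le2+\delta$ is radial, and it has at most two nodal domains because $\delta<1$. So $(b)$ follows from $(a)$ and the uniqueness of $\omega$ and $\omega_1$.
\end{proof}

\section{A nonradial solution with three peaks}\label{sec:three}

Let $H$ be the space of $O(1)\times O(N-1)$-invariant functions in $H^1(\rn)$. A nonzero radial element of $H$ is radial about the origin. Set $\mathfrak c:=\frac{p-1}{2p}\|\omega\|^2$ and
$$J(u):=\frac1{\mathfrak c}\Big(\frac12\|u\|^2-\frac1{2p}|u|_{2p}^{2p}\Big).$$
On the open set $\mathcal X:=\{u\in H:u^\pm\ne0\}$ we consider the continuous function $\cE(u):=E(u^+)+E(u^-)$. Rescaling $u^+$ and $u^-$ defines a continuous projection $\Pi$ of $\mathcal X$ onto $\cM:=\{u\in\mathcal X:\|u^\pm\|^2=|u^\pm|_{2p}^{2p}\}$, and $\cE=J\circ\Pi$. The functions
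$$W_R:=\omega-\omega(\cdot-Re_1)-\omega(\cdot+Re_1)$$
satisfy $\cE(W_R)\to3$ and $\|\Pi W_R-W_R\|\to0$ as $R\to\infty$. We shall find a mountain pass between them and the radial functions.

\begin{lemma}\label{lem:barrier}
Fix $p$. If $\rho$ is small and $R_0$ is large, the open set
$$\cO:=\{u\in H:\|u-W_R\|<\rho\text{ for some }R>R_0\}$$
contains no radial function, and $b_0:=\inf_{\cM\cap\partial\cO}J>3$.
\end{lemma}

\begin{proof}
The first statement follows by comparing $u$ near $Re_1$ and near $Re_2$. Let $d(v)$ be the $H^1$-distance from $v$ to $\{t\omega(\cdot-y):t>0,\ y\in\rn\}$. As $\omega$ is a nondegenerate minimizer, there is $\kappa>0$ such that $E(v)\ge1+\kappa\,d(v)^2$ for $v$ close to a translate of $\omega$.

Let $u\in\cM$ satisfy $\|u-W_R\|\le2\rho$ with $R>R_0$. Choose a nondecreasing function $\chi=\chi(x_1)\ge0$ with $\chi(t)^2+\chi(-t)^2=1$, $\chi(t)=1$ for $t\ge R/10$, and $|\chi'|\le C/R$. Set $v:=\chi u^-$ and $\Sigma:=\{|x_1|\le R/10\}$. For small $\rho$ and large $R_0$, the function $u^+$ is close to $\omega$, and $v$ is close to $\omega(\cdot-Re_1)$. Since $u^-$ is even in $x_1$ and $u^-\le\sqrt2\,v$ on $\{x_1\ge0\}$,
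$$2\|v\|^2\le\|u^-\|^2+\frac C{R^2}\int_\Sigma v^2,\qquad2|v|_{2p}^{2p}\ge|u^-|_{2p}^{2p}-C\int_\Sigma v^{2p}.$$
Recall that $\omega(x)=e^{-(1+o(1))|x|}$. So the norms of $v$ in $L^2(\Sigma)$ and $L^{2p}(\Sigma)$ are at most $C(d(v)+e^{-4R/5})$. As $E(v)$ is homogeneous of degree one in the pair $(\|v\|^2,|v|_{2p}^{2p})$, we get $2E(v)\le E(u^-)+\kappa\,d(v)^2+e^{-3R/2}$. Therefore
$$J(u)\ge3+\kappa\big(d(u^+)^2+d(v)^2\big)-e^{-3R/2}.$$
At each point of the unit ball centered at $\frac R2e_1$, either $u^+$ or $v$ vanishes. This gives $d(u^+)^2+d(v)^2\ge e^{-6R/5}$ for large $R$, and so
$$J(u)\ge3+\tfrac\kappa2\big(d(u^+)^2+d(v)^2\big)\ge3+\tfrac\kappa2e^{-6R/5}.$$

Suppose that $b_0\le3$. Then there are $u_k\in\cM\cap\partial\cO$, with corresponding $R_k$ and $v_k$, such that $R_k\to\infty$, $d(u_k^+)\to0$ and $d(v_k)\to0$. By symmetry, the center of the profile closest to $u_k^+$ tends to $0$, and the center of the one closest to $v_k$ approaches the $x_1$-axis. Now $u_k^-$ is the sum of $\chi v_k$ and its mirror image, and $u_k\in\cM$ forces both amplitudes to tend to $1$. Thus $\|u_k-W_{R_k'}\|\to0$ for some $R_k'\to\infty$. So $u_k\in\cO$ for large $k$, which is impossible.
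\end{proof}

Fix $R_1$ such that $W:=\Pi W_{R_1}\in\cO$ and $\sup_{R\ge R_1}\cE(W_R)<b_0$. Define
$$b:=\inf\big\{\max\cE\circ\gamma:\gamma\text{ is a path in }\mathcal X\text{ from }W\text{ to a radial function}\big\}.$$
Every projected path $\Pi\circ\gamma$ meets $\partial\cO$, so $b\ge b_0>3$.

\begin{lemma}\label{lem:level}
$b\to3$ as $p\to p^*$.
\end{lemma}

\begin{proof}
Let $\eps\in(0,1)$. Set $E_*(\psi):=(|\nabla\psi|_2^2/(S_*|\psi|_{2^*}^2))^{N/2}$ and $\psi^{[s]}(x):=\psi(|x_1|-s,x_2,\dots,x_N)$ for $s\ge0$. Integration by parts over $\{x_1>-s\}$ gives $|\nabla U^{[s]}|_2^2\le|U^{[s]}|_{2^*}^{2^*}$, and the latter lies between $S_*^{N/2}$ and $2S_*^{N/2}$. So $E_*(U^{[s]})\le2$. Approximating $U$ and rescaling, we find a radial function $0\le\varphi\in C_c^\infty(B_1)$ with $E_*(\varphi)<1+\eps$ and $E_*(\varphi^{[s]})<2+\eps$ for all $s\geq0$.

Let $\varphi_\varrho:=\varphi(\cdot/\varrho)$ and $\zeta_\varrho:=\min\{1,(|x|/\varrho-1)^+\}$. Since $N\ge3$, we have $\varphi\zeta_\varrho^{[s]}\to\varphi$ in $D^{1,2}(\rn)$ as $\varrho\to0$, uniformly in $s$. So, for small $\varrho$, the path
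$$\psi_s:=\varphi\,\zeta_\varrho^{[s]}-\varphi_\varrho^{[s]},\qquad s\in[0,2],$$
satisfies $E_*(\psi_s^+)+E_*(\psi_s^-)<3+2\eps$. It starts at a radial function and ends at $\varphi-\varphi_\varrho(\cdot-2e_1)-\varphi_\varrho(\cdot+2e_1)$. We dilate this path as in \eqref{scaling}, where the convergence is uniform in $s$. For $p$ near $p^*$ we then have $\cE<3+3\eps$ along the path, and $E<1+\eps$ at the dilations $\alpha_0$ of $\varphi$ and $\beta_0$ of $\varphi_\varrho$.

There are paths $\alpha_t,\beta_t$ of nonnegative radial functions from $\alpha_0,\beta_0$ to $\omega$ along which $E<1+\eps$. Indeed, the Palais--Smale condition holds on the radial Nehari manifold. So the negative gradient flow accumulates at a solution with $E<2$, which is $\pm\omega$, and we may take absolute values along the resulting path. As $R\to\infty$,
$$\cE\big(\alpha_t-\beta_t(\cdot-Re_1)-\beta_t(\cdot+Re_1)\big)\to E(\alpha_t)+2E(\beta_t)<3+3\eps,$$
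uniformly in $t$. We continue the first path by moving the two negative peaks far apart, following $\alpha_t,\beta_t$ to $W_R$, and decreasing $R$ to $R_1$. On this last piece $\cE<b_0\le b$. Hence $b\le3+3\eps$.
\end{proof}

\begin{proposition}\label{prop:pass}
If $b<4$ and $E(\omega_1)\le3$, there is a nonradial solution $u\in H$ with $E(u)=b$.
\end{proposition}

\begin{proof}
\textsc{Step 1.} \emph{Compactness.} A Palais--Smale sequence in $H$ at level $b$ splits into its weak limit $u_0$ and finitely many nontrivial solutions that escape to infinity, and the energies add up; see \cite[Chapter 8]{Wi}. The elements of $H$ are even, so the escaping solutions come in pairs of equal energy. If there is a pair then, as $b<4$, there is only one, and its members have $J<2$, hence $J=1$. But then $J(u_0)=b-2\in(1,2)$, which is impossible. So the Palais--Smale condition holds at level $b$.
\smallskip

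\textsc{Step 2.} \emph{Radial critical points.} Let $\mathcal A$ be the union of the components of the open set $\{\cE<b\}$ that contain a radial function, and let $\mathcal B$ be the union of the other components. Both sets are open, and $W\in\mathcal B$ by the definition of $b$. We claim that every radial solution $v$ with $J(v)=b$ has a neighborhood in $\mathcal X$ disjoint from $\mathcal B$.

As $b>E(\omega_1)$, the solution $v$ has at least three nodal domains. So one of its parts, say $v^-$, has at least two, and they are at positive distance from each other. Let $\chi$ be a radial cut-off function equal to $1$ on the innermost of them and to $0$ on the others. Set $u_s:=u^+-e^{s\chi}u^-$. For some $\alpha,\beta>0$,
$$\cE(v_s)=E(v^+)+\frac{(\alpha e^{2s}+\beta)^{p/(p-1)}}{(\alpha e^{2ps}+\beta)^{1/(p-1)}}.$$
At $s=0$ the first derivative of this function vanishes, and the second is negative because $p>1$. Fix $s_0>0$ such that the second derivative is negative on $[-s_0,s_0]$. Then $v_{\pm s_0}\in\mathcal A$.

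If $u$ is close to $v$, the function $s\mapsto\cE(u_s)$ is still concave on $[-s_0,s_0]$, and $u_{\pm s_0}\in\mathcal A$. By concavity, $\cE(u_s)\le\cE(u)$ on $[0,s_0]$ or on $[-s_0,0]$. So $\cE(u)<b$ implies $u\in\mathcal A$, and the claim follows.
\smallskip

\textsc{Step 3.} \emph{The deformation.} We adapt a degree argument from \cite{BWW}. Suppose that all critical points of $J$ in $H$ at level $b$ are radial. By Step 2 they have an open neighborhood $\mathcal N$, possibly empty, that is disjoint from $\mathcal B$. Fix $\bar\eps\in(0,\frac14)$ with $\cE(W)<b-\bar\eps$. The deformation lemma \cite[Theorem II.3.4]{S} provides $\eps\in(0,\bar\eps)$ and a continuous map $\Phi:H\to H$ that fixes $\{J\le b-\bar\eps\}$ and sends $\{J<b+\eps\}$ into $\{J<b\}\cup\mathcal N$. We construct $\Phi$ from the gradient of $J$, so that it preserves radial functions.

Take a path $\gamma:[0,1]\to\cM$ from $W$ to a radial function, with $J\circ\gamma<b+\eps$. Let $Q:=[a,1/a]^2$ and
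$$G(r,s,t):=\Phi\big(s\gamma(r)^+-t\gamma(r)^-\big),\qquad r\in[0,1],\ (s,t)\in Q.$$
For small $a>0$, the map $\Phi$ acts as the identity in this formula when $(s,t)\in\partial Q$ or $r=0$. At those points the continuous map
$$\Theta:=\big(|G^+|_{2p}^{2p}/\|G^+\|^2,\ |G^-|_{2p}^{2p}/\|G^-\|^2\big),\qquad\text{with }0/0:=0,$$
equals $(s^{2p-2},t^{2p-2})$. So $\Theta(r,\cdot)$ has degree one at $(1,1)$. By the Leray--Schauder continuation principle, $\Theta^{-1}(1,1)$ contains a connected set joining $(0,1,1)$ to $\{r=1\}$.

The image of this set under $G$ is a connected subset of $\cM$ that contains $W$ and a radial function. It is covered by the disjoint open sets $\mathcal B$ and $\mathcal A\cup\mathcal N$, and it meets both of them. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
For $p$ near $p^*$, Lemmas \ref{lem:upper}, \ref{lem:barrier} and \ref{lem:level} give $E(\omega_1)<3<b<3+\min\{\eps,1\}$. Proposition \ref{prop:pass} provides the solution $\widehat\omega$, which changes sign because it is nonradial.
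\end{proof}

\end{document}
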